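\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Rep}{\text{-}\mathrm{Rep}}
\newcommand{\Comod}{\text{-}\mathrm{Comod}}
\newcommand{\cotens}{\mathbin{\square}}
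\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Rational parametrised spectra and the exponential group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Braunack-Mayer describes the rational homotopy category of spectra
parametrised by a simply-connected space $X$ in terms of representations of
Quillen's dg Lie algebra $\Lambda_X$, and in terms of comodules over the dg
coalgebra $C_X$. The equivalences are symmetric monoidal, pseudonatural in $X$,
and compatible with the homology of fibres and of pushforwards. We give a short
proof of all of these statements, with no finite type or boundedness hypotheses.
The long zig-zag of Quillen equivalences between spectra and representations is
replaced by one explicit functor, which tensors a representation with polynomial
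differential forms and exponentiates the action.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1969 Quillen showed that a simply-connected space $X$ is determined up to
rational homotopy equivalence by a differential graded (dg) Lie algebra
$\Lambda_X$, or equally by a cocommutative dg coalgebra $C_X$ \cite{Q}. The
homology of the first is the Whitehead Lie algebra
$\pi^\Q_{*+1}(X)=\pi_*(\Omega X)\otimes\Q$, and that of the second is the
rational homology coalgebra $H_\bullet(X)$. Fifty years later, Braunack-Mayer
showed that these models also govern families of spectra over $X$ \cite{BM1}.
This article gives a short proof of his theorem, which we recall in five parts.

Write $Ho(\Sp_X)_\Q$ for the homotopy category of $X$-parametrised spectra with
the fibrewise rational equivalences inverted.\footnote{This is the localisation
implemented by the fibrewise $H\Q$-modules of \cite{BM1}. The alternative
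description given there, through rationalised groups of stable maps, should not
be applied to non-compact objects: $\bigvee_p \mathbb S/p$ is rationally
trivial, but its identity map has infinite order.} On the algebraic side we
invert the quasi-isomorphisms of unbounded representations and the
$t$-equivalences of unbounded comodules, which are recalled in
Section~\ref{sec:koszul}.

\begin{theorem}\label{thm:1}
For every simply-connected space $X$ there are equivalences
\[
Ho(\Sp_X)_\Q\;\simeq\; Ho(\Lambda_X\Rep)\;\simeq\; Ho(C_X\Comod_{(t)}).
\]
\end{theorem}

Two invariants of a parametrised spectrum $P$ can be read off from these models.
The rational homotopy groups of the fibre of $P$ form a representation
$\theta_*(P)$ of the Whitehead Lie algebra, by monodromy. Those of the
pushforward of $P$ to a point form an $H_\bullet(X)$-comodule $H^X_\bullet(P)$.

\begin{theorem}\label{thm:2}
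If $P$ corresponds to the representation $M$, there is a natural isomorphism
$\theta_*(P)\cong H_\bullet(M)$ of $\pi^\Q_{*+1}(X)$-representations.
\end{theorem}

\begin{theorem}\label{thm:3}
If $P$ corresponds to the comodule $N$, there is a natural isomorphism
$H^X_\bullet(P)\cong H_\bullet(N)$ of $H_\bullet(X)$-comodules.
\end{theorem}

The equivalences also respect change of base and products.

\begin{theorem}\label{thm:4}
The equivalences are pseudonatural in $X$. Thus for $f\colon X\to Y$ they
identify the adjunction $(f_!\dashv f^*)$ with the derived adjunctions induced
by $\Lambda_f$ and $C_f$, compatibly with composition. These adjunctions are
equivalences if $f$ is a rational homotopy equivalence.
\end{theorem}

\begin{theorem}\label{thm:5}
The equivalences are strongly symmetric monoidal for the fibrewise smash
product, the derived tensor product and the derived cotensor product.
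\end{theorem}

The original proof lifts each step of Quillen's construction to a model category
of modules. Passing from simplicial to unbounded dg modules requires symmetric
spectra and a stable Dold--Kan correspondence, whose monoidal properties must be
checked step by step. Completed group rings need separate treatment, as they are
not Hopf algebras for the ordinary tensor product. Theorem~\ref{thm:3} requires
a further comparison by Brown--Szczarba twisting chains.

We work in the opposite direction, from algebra to topology. Let $L$ be a dg Lie
algebra in positive degrees, let $M$ be any representation of $L$, and let $A_n$
be the polynomial forms on the $n$-simplex. A degree-zero cycle of
$A_n\otimes L$ involves only forms of positive degree. It therefore acts
\emph{nilpotently} on $A_n\otimes M$, however large $M$ may be, and can be
exponentiated. This gives an action of a simplicial group $E$ on
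$A_\bullet\otimes M$, and so a local system on $BE$. The construction is natural
in $L$, and it is monoidal because $\exp(a+b)=\exp(a)\exp(b)$ for commuting
operators. It is an equivalence by the Milnor--Moore theorem and one integral.
Quillen's construction is then needed only at the level of spaces, to recognise
$BE$ as the rationalisation of $X$ when $L=\Lambda_X$. Theorems~\ref{thm:2}
and~\ref{thm:3} follow formally.

The closest antecedent of this argument is Berglund's work on the exponential
group $E$. Lemma~\ref{lem:int} and Proposition~\ref{prop:exp}(i) are essentially
his \cite[\S\S6--7]{B2}, and Lemma~\ref{lem:zigzag} is a variant of
\cite[Theorem 8.1]{B2}; we include their proofs. Exponentiated actions of dg Lie
algebras occur in \cite{B1}, and related ways of integrating representations and
flat connections occur in \cite{AA,BS,CHL}. Lemma~\ref{lem:morita} is standard
Morita theory \cite{K,SS}. The Koszul duality of Section~\ref{sec:koszul} goes
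back to \cite{LH,P}, and our treatment is a shortened form of the one in
\cite{BM1}. What we add is the observation that $M\mapsto A_\bullet\otimes M$
supplies the whole topological comparison, with all of its compatibilities.

The bare equivalence with representations can also be approached through modules
over the chains on $\Omega X$, or by stabilising Quillen's equivalence with the
help of \cite{HNP}. Either route leaves the tensor products to be compared. The
approach through Sullivan algebras \cite{FMT,BM2,NS} requires finiteness
hypotheses. We know of no other proof of the complete statement.

\paragraph*{Organisation.}
Section~\ref{sec:local} contains two formal lemmas on local systems.
Section~\ref{sec:exp}, the core of the article, identifies representations of
$L$ with local systems on $BE$. Section~\ref{sec:koszul} treats comodules, and
Section~\ref{sec:main} deduces Theorems~\ref{thm:1}--\ref{thm:5}. No result of
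\cite{BM1} is used.

\paragraph*{Notation and conventions.}
\begin{itemize}
\item The ground field is $\Q$, also for the chains $C_\bullet$ and homology
$H_\bullet$ of spaces. Complexes are homologically graded and unbounded, and
form the category $\Ch$. Shifts are taken by tensoring on the right, so that
they commute with left actions and coactions without signs.

\item We use the basic language of $\infty$-categories \cite{HTT,HA}. The
derived $\infty$-category of $\Q$ is $\D$. Homology identifies $Ho(\D)$ with the
category of graded vector spaces.

\item Dg Lie algebras are reduced, that is, concentrated in positive degrees.
The localisation of $L\Rep$ at the quasi-isomorphisms is the presentable stable
$\infty$-category $\D(L)$, with homotopy category $Ho(L\Rep)$. The tensor
product over $\Q$ preserves quasi-isomorphisms, so this is a symmetric monoidal
localisation \cite[\S4.1.7]{HA}.

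\item As in \cite{Q,BM1}, simply-connected spaces are represented by $2$-reduced
simplicial sets. In particular they are pointed, as are maps between them.

\item For a dg Lie algebra $L$ and a connected simplicial group $G$, the natural
maps of algebras
\begin{equation}\label{eq:MM}
U H_\bullet(L)\longrightarrow H_\bullet(UL),
\qquad
U(\pi_*(G)\otimes\Q)\longrightarrow H_\bullet(G)
\end{equation}
are isomorphisms. The first is a consequence of the
Poincar\'e--Birkhoff--Witt theorem \cite[Appendix B]{Q}. The second is induced
by the Hurewicz map and is the Milnor--Moore theorem \cite[Appendix]{MM}.
\end{itemize}

\section{Parametrised spectra and local systems}\label{sec:local}

The $\infty$-category of $X$-parametrised spectra is $\Sp_X=\Fun(X,\Sp)$; see
\cite{ABG,BM0} for its point-set models. The fibrewise smash product is computed
pointwise, $f^*$ is precomposition, and $f_!$ is left Kan extension.

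Smashing with $H\Q$ is a symmetric monoidal reflective localisation of $\Sp$
onto the $H\Q$-modules. These are equivalent to $\D$ as a symmetric monoidal
$\infty$-category, with homotopy groups corresponding to homology
\cite{S}, \cite[\S7.1.2]{HA}. Applying $\Fun(X,-)$ gives a symmetric monoidal
reflective localisation
\[
\Sp_X\longrightarrow\Loc(X):=\Fun(X,\D).
\]
It inverts exactly the fibrewise rational equivalences and commutes with $f^*$
and $f_!$. Hence $Ho(\Sp_X)_\Q\simeq Ho(\Loc(X))$, and we work with $\Loc(X)$
from now on.

\subsection{Fibre functors}

\begin{definition}
A \emph{fibre functor} on a presentable stable $\infty$-category $\mathcal M$ is
a conservative, colimit-preserving functor $u\colon\mathcal M\to\D$ with the
following extra data:
\begin{enumerate}[label=(\alph*)]
\item an object $g$ and a class $1\in H_0(ug)$ such that evaluation at $1$ is a
bijection $[g,M]_\bullet\to H_\bullet(uM)$ for all $M$;
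\item a graded algebra $R$ acting on $H_\bullet(uM)$, naturally in $M$ and
compatibly with shifts, such that $H_\bullet(ug)$ is the free $R$-module on $1$.
\end{enumerate}
It follows that $g$ is a compact generator of $\mathcal M$.
\end{definition}

\begin{lemma}\label{lem:morita}
Let $\mathcal M$ and $\mathcal M'$ have fibre functors $(u,g,R)$ and
$(u',g',R')$. Let $F\colon\mathcal M\to\mathcal M'$ be a functor with an
equivalence $u'F\simeq u$. Let $e\colon g'\to Fg$ classify
$1\in H_0(ug)=H_0(u'Fg)$, and put
\[
\rho_F=H_\bullet(u'e)\colon R'\longrightarrow R.
\]
Then $\rho_F$ is an algebra map, and $R'$ acts on
$H_\bullet(u'FM)=H_\bullet(uM)$ through $\rho_F$. If $\rho_F$ is bijective, then
$F$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $F$ preserves colimits, because $u$ and $u'$ do and $u'$ is
conservative. For $a\in R'$, naturality along $e$ gives
$a\cdot 1=\rho_F(a)\cdot 1$ in $H_\bullet(ug)$. Every homogeneous class
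$m\in H_\bullet(uM)$ is the image of $1$ under a map from a shift of $g$. Hence
$a\cdot m=\rho_F(a)\cdot m$ for all $m$, and in particular $\rho_F$ is
multiplicative.

Suppose that $\rho_F$ is bijective, so that $e$ is an equivalence. The composite
\[
[g,M]_\bullet\longrightarrow[Fg,FM]_\bullet
\xrightarrow{\;e^*\;}[g',FM]_\bullet
\]
is the identity of $H_\bullet(uM)$, so its first map is bijective. Since $g$
generates $\mathcal M$, the functor $F$ is fully faithful. Its essential image
is a localising subcategory containing $g'$, and so is all of $\mathcal M'$.
\end{proof}

\begin{example}\label{ex:lie}
The forgetful functor $\D(L)\to\D$ is a fibre functor with $g=UL$ and
$R=H_\bullet(UL)$. For restriction along $\phi\colon L\to L'$ we have
$\rho_{\phi^*}=H_\bullet(U\phi)$. By \eqref{eq:MM}, $\phi^*$ is an equivalence
whenever $\phi$ is a quasi-isomorphism.
\end{example}

\begin{example}\label{ex:space}
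For $X$ connected with basepoint $x$, the functor $x^*\colon\Loc(X)\to\D$ is a
fibre functor. Here $g=x_!\Q$, whose fibre is $C_\bullet(\Omega X)$, and
$R=H_\bullet(\Omega X)$ acts by monodromy. For a pointed map $f$ we have
$\rho_{f^*}=H_\bullet(\Omega f)$. By \eqref{eq:MM}, $f^*$ is an equivalence
whenever $f$ is a rational homotopy equivalence of simply-connected spaces.
\end{example}

\subsection{Actions of simplicial groups}

\begin{construction}\label{con:IG}
For a simplicial group $G$, let $\I_G$ be the following category. Its objects
are the $[n]$ for $n\geq 0$. A morphism $[n]\to[m]$ is a pair $(h,\alpha)$, with
$h\in G_m$ and $\alpha\colon[m]\to[n]$ in $\Delta$, and composition is
\[
(k,\beta)\circ(h,\alpha)=(k\cdot\beta^*h,\;\alpha\beta).
\]
A functor from $\I_G$ to sets or to complexes is the same thing as a simplicial
set or simplicial complex with a left $G$-action. The corepresentable functor
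$\I_G([n],-)$ is $G\times\Delta^n$. Write
$j\colon\Delta^{\mathrm{op}}\to\I_G$ for the inclusion of the morphisms with
$h=1$.

The category $\I_G$ is the Grothendieck construction of the one-object groupoids
$G_n$. By Thomason's theorem \cite{T}, its homotopy type is the homotopy colimit
of the spaces $BG_n$, which is $BG$. We thus have a functor
$q\colon\I_G\to BG$, natural in $G$, that universally inverts all morphisms. We
take $x=q[0]$ as basepoint. The restriction $q^*$ identifies local systems on
$BG$ with the functors on $\I_G$ that invert all morphisms, which we call
\emph{locally constant}.
\end{construction}

\begin{lemma}\label{lem:fibre}
Let $V$ be a functor from $\I_G$ to spaces or to $\D$. The unit
$V\to q^*q_!V$ induces an equivalence
\[
\colim_{\Delta^{\mathrm{op}}}j^*V\longrightarrow
\colim_{\Delta^{\mathrm{op}}}j^*q^*q_!V\simeq x^*q_!V.
\]
\end{lemma}

\begin{proof}
The last identification holds because $j^*q^*q_!V$ inverts all morphisms and
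$\Delta^{\mathrm{op}}$ is weakly contractible. Mapping the displayed arrow into
an object $c$ gives
\[
\Map(q^*q_!V,\,j_*\underline c)\longrightarrow\Map(V,\,j_*\underline c),
\]
where $\underline c$ is the constant simplicial object and $j_*$ is right Kan
extension. Since $q^*$ is fully faithful, this is an equivalence provided that
$j_*\underline c$ is locally constant. By the formula for Kan extensions,
$j_*\underline c$ sends $[n]$ to the cotensor $c^{\,G\times\Delta^n}$. The map
$G\times\Delta^m\to G\times\Delta^n$ induced by $(h,\alpha)$ is an automorphism
followed by $G\times\alpha$, so it is a weak equivalence, as required.
\end{proof}

The case $V=G=\I_G([0],-)$ will be needed. Here $q_!G=x_!(*)$, so the lemma
gives a pointed equivalence $G\simeq\Omega BG$. Linearising, we have
$q_!\Q[G]=x_!\Q$, and the lemma gives the induced equivalence
$C_\bullet(G)\simeq C_\bullet(\Omega BG)$.

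\section{Exponentiating Lie representations}\label{sec:exp}

Fix a reduced dg Lie algebra $L$. In this section we construct a simplicial
group $E$ and a symmetric monoidal equivalence $\D(L)\simeq\Loc(BE)$.

\subsection{Integration of polynomial forms}

Let $A_n$ be the commutative dg algebra of rational polynomial forms on
$\Delta^n$, with the $k$-forms $A^k_n$ in homological degree $-k$. We have
$A_0=\Q$ and $A_n^k=0$ for $k>n$. The unit $\Q\to A_n$ is a quasi-isomorphism by
the Poincar\'e lemma.

For a simplicial complex $V$, that is, a simplicial object of $\Ch$, let $|V|$
be the direct sum totalisation of its normalised chains. It is spanned by
symbols $\sigma_n\otimes v$ with $v\in V_n$ and $|\sigma_n|=n$, which vanish for
degenerate $v$, and its differential is
\[
d(\sigma_n\otimes v)=\sum_i(-1)^i\sigma_{n-1}\otimes d_iv
+(-1)^n\sigma_n\otimes dv.
\]
The functor $|-|$ computes the colimit over $\Delta^{\mathrm{op}}$ in $\D$, and
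the shuffle map makes it lax symmetric monoidal. For a simplicial vector space,
$|V|$ is the normalised complex $NV$. Put $\epsilon_n=(-1)^{n(n-1)/2}$ and
define
\[
I\colon|A_\bullet|\longrightarrow\Q,\qquad
I(\sigma_n\otimes\omega)=\epsilon_n\int_{\Delta^n}\omega,
\]
where forms of degree less than $n$ have integral zero.

\begin{lemma}\label{lem:int}
The map $I$ is a quasi-isomorphism of dg algebras, left inverse to the unit.
\end{lemma}

\begin{proof}
It is a chain map by Stokes' theorem, since
$\epsilon_{n-1}+(-1)^n\epsilon_n=0$. Let $\omega\in A^p_p$ and $\eta\in A^q_q$.
The $(p,q)$-shuffles index the top simplices of $\Delta^p\times\Delta^q$, and
their signs record the orientations. So by Fubini's theorem
\[
I\big((\sigma_p\otimes\omega)(\sigma_q\otimes\eta)\big)
=(-1)^{pq}\epsilon_{p+q}\int_{\Delta^p\times\Delta^q}\omega\times\eta
=\epsilon_p\epsilon_q\int_{\Delta^p}\omega\int_{\Delta^q}\eta.
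\]
If either form has lower degree, both sides vanish. Thus $I$ is multiplicative.
It is left inverse to the unit $\Q\to|A_\bullet|$, which is a quasi-isomorphism
by the Poincar\'e lemma.
\end{proof}

For any complex $M$ we obtain a quasi-isomorphism
$|A_\bullet\otimes M|=|A_\bullet|\otimes M\to M$, again denoted $I$. It is left
inverse to the inclusion of $M=A_0\otimes M$. If $M$ is a dg algebra or a dg Lie
algebra, then $I$ preserves that structure.

\subsection{The exponential group}

\begin{construction}
Let $\fl_n=Z_0(A_n\otimes L)$ be the Lie algebra of degree-zero cycles. Since
$L$ is reduced, $\fl_n$ lies in the ideal $A_n^{>0}\otimes UL$ of
$A_n\otimes UL$, whose $(n+1)$-st power is zero. The exponential series is
therefore a finite sum on $\fl_n$, and is injective there, with the logarithm as
inverse. By the Baker--Campbell--Hausdorff formula,
\[
E_n=\exp(\fl_n)\subset Z_0(A_n\otimes UL)
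\]
is a group under multiplication. We obtain a simplicial Lie algebra $\fl$ and a
simplicial group $E=E(L)$, both reduced and both functorial in $L$. The map
$\exp\colon\fl\to E$ is an isomorphism of pointed simplicial sets.

The inclusion of $E$ extends to a map of simplicial dg algebras
$\iota\colon\Q[E]\to A_\bullet\otimes UL$. It gives a map of dg algebras
\[
\chi\colon C_\bullet(E)=|\Q[E]|\xrightarrow{\;|\iota|\;}
|A_\bullet\otimes UL|\xrightarrow{\;I\;}UL.
\]
\end{construction}

\begin{proposition}\label{prop:exp}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The restriction $I\colon N\fl\to L$ is a quasi-isomorphism of dg Lie
algebras.
\item The map $\chi$ is a quasi-isomorphism, and $H_\bullet(\chi)$ carries the
Hurewicz image of $\pi_*(E)\otimes\Q$ isomorphically onto $H_\bullet(L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\omega_k=\epsilon_k\,k!\,dt_1\cdots dt_k\in A^k_k$ for $k\geq 1$. Its faces
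vanish and $I(\sigma_k\otimes\omega_k)=1$.

(i) We know that $I$ preserves brackets, so only the underlying complex of $L$
matters. The homotopy groups of the simplicial vector space $A^k_\bullet$ are
modules over the ring $\pi_0(A^0_\bullet)$. This ring is zero, because
$t_1\in A^0_1$ has faces $1$ and $0$. Thus $A^k_\bullet$ is contractible.

Let $Z^k\subset A^k_\bullet$ denote the closed forms. We have $Z^0=\Q$, and the
sequences
\[
0\longrightarrow Z^k\longrightarrow A^k_\bullet\longrightarrow Z^{k+1}
\longrightarrow 0
\]
are exact by the Poincar\'e lemma. Hence $\pi_*(Z^k)$ is one-dimensional and
lies in degree $k$. For $k\geq1$ it is spanned by $\omega_k$, which has non-zero
integral.

Now $L$ is a direct sum of complexes $\Q z$ with $|z|=k$, and of complexes
$\Q v\oplus\Q\,dv$ with $|dv|=k$, for various $k\geq 1$. A summand of the first
kind contributes $Z^k\otimes z$ to $\fl$. A summand of the second kind
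contributes $d(A^k_\bullet\otimes v)\cong A^k_\bullet$. In both cases $I$ is a
quasi-isomorphism. Moreover, its inverse on homology sends the class of a cycle
$z\in L_k$ to the class of $\omega_k\otimes z$.

(ii) By (i), the assignment $[z]\mapsto[\exp(\omega_k\otimes z)]$ is an
isomorphism $H_k(L)\to\pi_k(E)$. In particular $\pi_k(E)$ is rational. As
$\omega_k^2=0$, we have $\exp(\omega_k\otimes z)=1+\omega_k\otimes z$. So $\chi$
sends the Hurewicz class of this element to
\[
I\big(\sigma_k\otimes(1+\omega_k\otimes z)\big)=z.
\]
Hence $H_\bullet(\chi)$ restricts to a bijection $\pi_*(E)\to H_\bullet(L)$,
which preserves brackets because $\chi$ is multiplicative. By \eqref{eq:MM},
$H_\bullet(\chi)$ is the induced isomorphism of enveloping algebras.
\end{proof}

\subsection{The local system of a representation}

\begin{construction}\label{con:Phi}
Let $M$ be a representation of $L$. Then $A_\bullet\otimes M$ is a simplicial dg
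module over $A_\bullet\otimes UL$, so $E$ acts on it by chain maps. It is
therefore a functor $\I_E\to\Ch$. This functor is locally constant when regarded
as a functor to $\D$: group elements act by isomorphisms, and simplicial
operators commute with the quasi-isomorphisms $M\to A_n\otimes M$.

The unit and the multiplication of $A_n$ give quasi-isomorphisms
\[
\Q\longrightarrow A_n\otimes\Q,\qquad
\mu\colon(A_n\otimes M)\otimes(A_n\otimes M')\longrightarrow
A_n\otimes(M\otimes M').
\]
These are associative, unital and symmetric, since $A_n$ is a commutative
algebra. The first is equivariant because $L$ acts trivially on $\Q$. For
$\xi\in\fl_n$ we have $\xi\mu=\mu(\xi\otimes1+1\otimes\xi)$, and exponentiating
gives
\[
\exp(\xi)\,\mu=\mu\,\big(\exp(\xi)\otimes\exp(\xi)\big).
\]
So $\mu$ is equivariant too. Thus $M\mapsto A_\bullet\otimes M$ is a lax
symmetric monoidal functor of ordinary categories $L\Rep\to\Fun(\I_E,\Ch)$, and
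its structure maps become invertible in $\Fun(\I_E,\D)$. As it preserves
quasi-isomorphisms, it induces a symmetric monoidal functor
\[
\Phi_L\colon\D(L)\longrightarrow\Loc(BE).
\]
The fibre of $\Phi_L(M)$ at the basepoint is $A_0\otimes M=M$.
\end{construction}

\begin{theorem}\label{thm:Phi}
The functor $\Phi_L$ is a symmetric monoidal equivalence, natural in $L$ with
respect to restriction and pullback. The map
$\rho_{\Phi_L}\colon H_\bullet(\Omega BE)\to H_\bullet(UL)$ is an isomorphism
carrying $\pi_*(\Omega BE)\otimes\Q$ onto $H_\bullet(L)$.
\end{theorem}

\begin{proof}
For $\phi\colon L\to L'$, the functor $A_\bullet\otimes\phi^*M$ is equal to the
restriction of $A_\bullet\otimes M$ along $\I_{E(L)}\to\I_{E(L')}$, with the
same monoidal structure maps. Naturality, including compatibility with
composition and with the fibre functors, therefore holds strictly before
localising.

The map $\iota\colon\Q[E]\to A_\bullet\otimes UL$ is a map of functors on
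$\I_E$. By the Yoneda lemma it is the one classified by $1\in A_0\otimes UL$. So
$q_!\iota$ is the map $e\colon x_!\Q\to\Phi_L(UL)$ of Lemma~\ref{lem:morita}. By
Lemma~\ref{lem:fibre}, the fibre of $e$ is
\[
|\iota|\colon|\Q[E]|\longrightarrow|A_\bullet\otimes UL|,
\]
and $I$ identifies the target with the fibre $UL$. Hence $\rho_{\Phi_L}$
corresponds to $H_\bullet(\chi)$ under the pointed equivalence
$E\simeq\Omega BE$. Now apply Proposition~\ref{prop:exp}(ii) and
Lemma~\ref{lem:morita}.
\end{proof}

\section{Koszul duality}\label{sec:koszul}

Let $C$ be a $2$-reduced cocommutative dg coalgebra. Its cobar construction
$\Omega C$ is the enveloping algebra of a reduced dg Lie algebra $\mathcal LC$,
and the universal twisting chain $t\colon C\to\Omega C$ takes values in
$\mathcal LC$ \cite[Appendix B]{Q}. The twisted tensor products
$t^!N=\Omega C\otimes_tN$ and $t_*M=C\otimes^tM$ have differentials
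\begin{align*}
d(a\otimes n)&=da\otimes n+(-1)^{|a|}a\otimes dn-(-1)^{|a|}a\,t(n')\otimes n'',\\
d(c\otimes m)&=dc\otimes m+(-1)^{|c|}c\otimes dm+(-1)^{|c'|}c'\otimes t(c'')m,
\end{align*}
in Sweedler notation. They form an adjunction $(t^!\dashv t_*)$ between
$C\Comod$ and $\mathcal LC\Rep$. Indeed, maps $t^!N\to M$ and maps $N\to t_*M$
both correspond to the linear maps $\gamma\colon N\to M$ with
$d\gamma(n)=\gamma(dn)-t(n')\gamma(n'')$. The counit sends
$a\otimes c\otimes m$ to $\varepsilon(c)am$. For $M=\Q$ it is a
quasi-isomorphism, by the classical acyclicity of $\Omega C\otimes_tC$
\cite[\S2.2]{LV}.

A map of comodules is a \emph{$t$-equivalence} if $t^!$ sends it to a
quasi-isomorphism, and $Ho(C\Comod_{(t)})$ is the localisation at these maps.
The \emph{derived cotensor product} is
\[
N\cotens^{\mathbf R}_CN'=t_*t^!N\cotens_Ct_*t^!N',
\]
with constraints inherited from those of $\cotens_C$ on the comodules $t_*M$.

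\begin{proposition}\label{prop:koszul}
The functor $t_*$ sends quasi-isomorphisms to $t$-equivalences and induces a
strongly symmetric monoidal equivalence
$Ho(\mathcal LC\Rep)\to Ho(C\Comod_{(t)})$, with inverse $t^!$.
\end{proposition}

\begin{proof}
We first show that the counit $t^!t_*M\to M$ is always a quasi-isomorphism. It
is surjective; call its kernel $T(M)$. The functor $T$ is exact and commutes
with increasing unions. If the action on $M$ is trivial, then
$T(M)=T(\Q)\otimes M$ is acyclic.

In general, let $c_kM$ be the submodule spanned by the $k$-cycles and the
elements of degree greater than $k$. The quotient $c_kM/c_{k+1}M$ lies in
degrees $k$ and $k+1$. The action on it is trivial, because elements of
$\mathcal LC$ of degree one are cycles and so send $k$-cycles to
$(k+1)$-cycles. Hence
\[
H_n\,T(c_{k+1}M)\longrightarrow H_n\,T(c_kM)
\]
is bijective for all $k$. These groups vanish for $k>n$ for degree reasons, and
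their colimit as $k\to-\infty$ is $H_n\,T(M)$. So $T(M)$ is acyclic.

It follows that $t_*$ sends quasi-isomorphisms to $t$-equivalences. By the
triangle identity, the unit is a $t$-equivalence. So the adjunction descends to
an equivalence of localisations.

Finally, since the $t_*M$ are cofree as graded comodules, the coproduct of $C$
gives an isomorphism
\begin{equation}\label{eq:cot}
t_*(M\otimes M')\longrightarrow t_*M\cotens_Ct_*M',\qquad
c\otimes m\otimes m'\longmapsto(-1)^{|c''||m|}\,
c'\otimes m\otimes c''\otimes m'.
\end{equation}
It is a chain map because the values of $t$ act on $M\otimes M'$ by the Leibniz
rule and $C$ is cocommutative. It respects the associativity, unit and symmetry
constraints because $C$ is coassociative, counital and cocommutative. Combined
with the counit, it gives the required $t$-equivalence
\[
t_*M\cotens^{\mathbf R}_Ct_*M'\cong t_*(t^!t_*M\otimes t^!t_*M')
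\longrightarrow t_*(M\otimes M').\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:corestrict}
For a map $\psi\colon C\to D$ of $2$-reduced cocommutative dg coalgebras, the
corestriction functor $\psi_!$ preserves $t$-equivalences. The equivalences of
Proposition~\ref{prop:koszul} identify it with derived induction along
$\mathcal L\psi$, compatibly with composition. In particular, $t$-equivalences
are quasi-isomorphisms.
\end{lemma}

\begin{proof}
Filter a comodule $N$ by the kernels of the iterated reduced coactions
$N\to\overline C{}^{\otimes k}\otimes N$. This filtration is exhaustive, since
each element of $\overline C$ is killed by some iterate of the reduced
coproduct. Its quotients have trivial coaction. So $t^!N$ has an exhaustive
increasing filtration, starting at zero, with quotients $\Omega C\otimes V$ for
complexes $V$, and is therefore cofibrant. The evident isomorphism
\[
t^!\psi_!N\cong\Omega D\otimes_{\Omega C}t^!N
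\]
now proves the first two claims. For the last, take $D=\Q$.
\end{proof}

\begin{remark}\label{rem:right}
The corresponding identification of right adjoints is
$C\cotens_Dt_*M\cong t_*(\mathcal L\psi)^*M$. It respects \eqref{eq:cot}, and
under it the counit at $t_*M$ is $\psi\otimes M$.
\end{remark}

\section{Quillen models and rational parametrised spectra}\label{sec:main}

Let $X$ be a $2$-reduced simplicial set and $\mathbb GX$ its Kan loop group, so
that $X\simeq B\mathbb GX$ naturally. Let
$\fp_X=\mathcal P\widehat\Q[\mathbb GX]$ be the simplicial Lie algebra of
primitives in the completed group ring, and let $\mathcal C$ be the
Chevalley--Eilenberg coalgebra functor. The Quillen models of $X$ are
\[
\Lambda_X=N\fp_X,\qquad C_X=\mathcal C\Lambda_X.
\]

A Lie algebra is \emph{complete} if it comes with a complete filtration
$F^1\supset F^2\supset\cdots$, starting with the whole algebra, such that
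$[F^r,F^s]\subset F^{r+s}$. The Baker--Campbell--Hausdorff formula turns a
complete Lie algebra $\mathfrak a$ functorially into a group $\exp\mathfrak a$
with the same underlying set. For example, $\fl_n$ is complete when filtered by
the degree of forms, and its group is $E_n$. We use three results of Quillen.

\begin{enumerate}[label=(Q\arabic*)]
\item The simplicial Lie algebra $\fp_X$ is complete in each degree,
$\exp\fp_X$ is the group of group-like elements of $\widehat\Q[\mathbb GX]$, and
$\mathbb GX\to\exp\fp_X$ is a rational homotopy equivalence
\cite[\S I.3, Appendix A]{Q}.

\item For a reduced dg Lie algebra $K$, the counit $\mathcal{LC}K\to K$ is a
quasi-isomorphism, and its source is free as a graded Lie algebra
\cite[Appendix B]{Q}.

\item The functor $N$ from reduced simplicial Lie algebras to reduced dg Lie
algebras has a left adjoint $N^!$. Suppose that $K$ is free as a graded Lie
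algebra and put $\fh=N^!K$. Then $\fh$ is free in each degree, so that
$\widehat\fh=\mathcal P\widehat U\fh$ is its completion along the lower central
series. The unit $K\to N\fh$ and the map $\fh\to\widehat\fh$ are weak
equivalences \cite[\S\S I.3--I.4]{Q}.
\end{enumerate}

\subsection{The equivalences}

\begin{lemma}\label{lem:zigzag}
In the $\infty$-category of pointed spaces there is a rational homotopy
equivalence $r_X\colon X\to BE(\Lambda_X)$, natural in $X$.
\end{lemma}

\begin{proof}
Let $\fl=Z_0(A_\bullet\otimes\Lambda_X)$, $K=\mathcal{LC}N\fl$ and $\fh=N^!K$.
By (Q2) and Proposition~\ref{prop:exp}(i) there are quasi-isomorphisms
\[
K\longrightarrow N\fl\xrightarrow{\;I\;}\Lambda_X=N\fp_X.
\]
By (Q3), the adjunct maps $\fh\to\fl$ and $\fh\to\fp_X$ are weak equivalences.
Their targets are complete, so they extend to $\widehat\fh$, and the extensions
are weak equivalences by (Q3) again. Exponentiation does not change underlying
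simplicial sets. We obtain natural maps of simplicial groups
\[
\mathbb GX\longrightarrow\exp\fp_X\xleftarrow{\;\sim\;}\exp\widehat\fh
\xrightarrow{\;\sim\;}E(\Lambda_X),
\]
of which the first is a rational homotopy equivalence by (Q1). Now take
classifying spaces.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1}, \ref{thm:4} and \ref{thm:5}]
Let $\kappa\colon\mathcal LC_X\to\Lambda_X$ be the counit, and consider the
functors
\[
\begin{tikzcd}[column sep=huge]
Ho(\Loc(X))
& Ho(\Lambda_X\Rep)
\ar[l,"\Psi_X=r_X^*\Phi_{\Lambda_X}"']
\ar[r,"t_*\kappa^*"]
& Ho(C_X\Comod_{(t)}).
\end{tikzcd}
\]
The left-hand functor is a symmetric monoidal equivalence by
Theorem~\ref{thm:Phi}, Lemma~\ref{lem:zigzag} and Example~\ref{ex:space}. The
right-hand functor is one by (Q2), Example~\ref{ex:lie} and
Proposition~\ref{prop:koszul}. This proves Theorems~\ref{thm:1}
and~\ref{thm:5}.

For $f\colon X\to Y$, the naturality of $\Phi$ and of $r$ gives monoidal
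isomorphisms $f^*\Psi_Y\cong\Psi_X\Lambda_f^*$, compatible with composition. The
functor $\kappa^*$ commutes strictly with restrictions, and $t_*$ is
pseudonatural by Lemma~\ref{lem:corestrict} and Remark~\ref{rem:right}. For
equivalences, pseudonaturality with respect to right adjoints is the same as
pseudonaturality with respect to their left adjoints, by passage to mates. If
$f$ is a rational homotopy equivalence, then $f^*$ is an equivalence by
Example~\ref{ex:space}, and hence so are its algebraic counterparts. This proves
Theorem~\ref{thm:4}.
\end{proof}

\subsection{The Whitehead Lie algebra and the fibre}

By definition, $\theta_*(P)$ is the $H_\bullet(\Omega X)$-module
$H_\bullet(x^*P)$ restricted to $\pi_*(\Omega X)\otimes\Q$.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The functor $\Psi_X$ commutes with the fibre functors, and
\[
\rho_{\Psi_X}=\rho_{\Phi_{\Lambda_X}}\circ H_\bullet(\Omega r_X).
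\]
By Theorem~\ref{thm:Phi} and Lemma~\ref{lem:zigzag}, this algebra isomorphism
restricts to an isomorphism of Lie algebras
$\pi_*(\Omega X)\otimes\Q\to H_\bullet(\Lambda_X)$, natural in $X$. By
Lemma~\ref{lem:morita}, the monodromy action on
$H_\bullet(x^*\Psi_XM)=H_\bullet(M)$ is the action of $H_\bullet(\Lambda_X)$
transported along this isomorphism.
\end{proof}

\subsection{The homology coalgebra and the pushforward}

Let $p\colon X\to*$. The comonad $p_!p^*$ on $Ho(\D)$ is
$H_\bullet(X)\otimes(-)$, with its structure given by the coalgebra
$H_\bullet(X)$. The comodule $H^X_\bullet(P)$ is $H_\bullet(p_!P)$, with the
coaction $p_!P\to p_!p^*p_!P$ induced by the unit. For the fibrewise suspension
spectrum of a retractive space $s\colon Y\to X$, this is the usual coaction
$[y]\mapsto s(y)\wedge[y]$ on $Y/X$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Theorem~\ref{thm:4} applied to $p$, the constant local system $p^*V$
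corresponds to the trivial representation $V$, and hence to the cofree comodule
$C_X\otimes V$. The cofree functor is right adjoint to the forgetful functor,
and the unit of this adjunction is the coaction. Both functors preserve weak
equivalences, by Proposition~\ref{prop:koszul} and Lemma~\ref{lem:corestrict},
so the adjunction descends to homotopy categories.

By uniqueness of left adjoints, our equivalence identifies this adjunction with
$(p_!\dashv p^*)$, including units and counits. We obtain an isomorphism of
comonads
\[
\alpha_V\colon H_\bullet(X)\otimes V\longrightarrow H_\bullet(C_X)\otimes V
\]
on graded vector spaces. For $P$ corresponding to $N$, we also obtain a natural
isomorphism $H_\bullet(p_!P)\to H_\bullet(N)$ that intertwines the coactions
through $\alpha$. All of the functors and transformations involved commute with
shifts. Every graded vector space is a sum of shifts of $\Q$, so
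$\alpha_V=\alpha_\Q\otimes V$. Therefore $\alpha_\Q$ is an isomorphism of
coalgebras, along which $H^X_\bullet(P)\cong H_\bullet(N)$ as comodules.

It remains to note that $\alpha_\Q$ is natural in $X$. For $f\colon X\to Y$, the
map $H_\bullet(f)$ is the pushforward to a point of the counit of
$(f_!\dashv f^*)$ at the constant local system $\Q$. By Theorem~\ref{thm:4} and
Remark~\ref{rem:right}, this counit corresponds to $C_f\colon C_X\to C_Y$.
\end{proof}

\begin{remark}
The last two proofs produce natural isomorphisms
$\pi^\Q_{*+1}(X)\cong H_\bullet(\Lambda_X)$ and
$H_\bullet(X)\cong H_\bullet(C_X)$. Theorems~\ref{thm:2} and~\ref{thm:3} then
hold for every other natural choice as well, in particular for those of
\cite{Q,BM1}.

Indeed, two choices differ by a natural automorphism of $\pi^\Q_{*+1}(X)$ or of
$H_\bullet(X)$. In degree $n$ this is a scalar $\lambda_n$, by naturality for
maps $S^{n+1}\to X$ or $X\to K(\Q,n)$ respectively. The bracket of a wedge of
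two spheres, or the coproduct of a product of two spheres, forces
$\lambda_{m+n}=\lambda_m\lambda_n$. Hence $\lambda_n=\lambda^n$ for some
$\lambda\in\Q^\times$. Multiplication by $\lambda^n$ in degree $n$ is then a
natural isomorphism between any module or comodule and its twist by this
automorphism.
\end{remark}

\end{document}
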